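\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{xcolor}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\tw}{\tilde{\mathbf{w}}}
\newcommand{\tz}{\tilde{\mathbf{z}}}
\newcommand{\hw}{\hat{\mathbf{w}}}
\newcommand{\hz}{\hat{\mathbf{z}}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dt}{\,\mathrm{d}t}
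\newcommand{\intO}[1]{\int_\Omega #1 \,\mathrm{d}x}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\Gbox}[1]{\par\medskip\noindent
\colorbox{black!12}{\begin{minipage}{0.98\textwidth}#1\end{minipage}}\par\medskip}

\title{A short proof of weak--strong uniqueness for measure-valued solutions to the complete Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of B\v rezina and Feireisl that a dissipative measure-valued solution of the complete Euler system agrees with the classical solution having the same initial data. The equation of state is general. The mass density and the truncated entropy density are treated as one vector-valued density, which reduces the relative energy computation to the barotropic one. Coercivity follows from a single thermodynamic inequality, evaluated at a perturbed reference state.
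\end{abstract}

\section{Introduction}
\label{i}

Measure-valued solutions of conservation laws go back to DiPerna \cite{DiP}. They are far from unique in general. Nevertheless, Brenier, De Lellis and Sz\'ekelyhidi \cite{BDS} proved for incompressible fluids that an energy inequality forces them to agree with a classical solution whenever there is one. Analogous results were obtained by Demoulini, Stuart and Tzavaras \cite{DST} for elastodynamics and by Gwiazda, \'Swierczewska-Gwiazda and Wiedemann \cite{GSW} for isentropic flows.

This note concerns the \emph{complete Euler system} for the density $\vr$, the temperature $\vt$ and the velocity $\vu$ on the three-dimensional flat torus $\Omega$:

\Gbox{
\begin{align}
\label{i1} \partial_t \vr + \Div (\vr \vu) &= 0, \\
\label{i2} \partial_t (\vr \vu) + \Div (\vr \vu \otimes \vu) + \Grad p &= 0, \\
\label{i3} \partial_t \Big( \frac12 \vr |\vu|^2 + \vr e \Big) + \Div \Big[ \Big( \frac12 \vr |\vu|^2 + \vr e + p \Big) \vu \Big] &= 0, \\
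\label{i4} \partial_t (\vr s) + \Div (\vr s \vu) &\geq 0.
\end{align}
}

\noindent
The pressure $p$, internal energy $e \geq 0$ and entropy $s$ are $C^2$ functions of $(\vr, \vt) \in (0,\infty)^2$ obeying \emph{Gibbs' equation}
\begin{equation} \label{gibbs}
\vt \, \dd s = \dd e + p \, \dd (1/\vr).
\end{equation}
B\v rezina and Feireisl \cite[Theorem 3.3]{BF} established weak--strong uniqueness for this system in the class of \emph{dissipative measure-valued solutions}. Our aim is a simpler proof of their theorem.

The argument in \cite{BF} starts from a relative energy inequality for arbitrary test functions, adapted from Feireisl and Novotn\'y \cite{FN12}. It then passes to a second functional without the entropy cut-off, and imports its coercivity from \cite[Proposition 3.2]{FN09}. The error terms are split into essential and residual parts, and the linear ones cancel by an identity among the partial derivatives of $p$ and $s$. The later papers \cite{BF2}, \cite{BFH} refer back to this argument, and Ghoshal and Jana \cite{GJ} extend it to rougher reference solutions for the perfect gas. A textbook account of the subject is \cite[Chapter 6]{FLMS}. The theory for abstract hyperbolic systems of Christoforou and Tzavaras \cite{CT} and of Gwiazda, Kreml and \'Swierczewska-Gwiazda \cite{GKS} does not contain the theorem, as is pointed out in \cite{GKS}.

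We also use the relative energy method of Dafermos \cite{Daf} and DiPerna \cite{DiP79}, with the truncated functional of \cite{BF}. Two observations replace the steps listed above.
\begin{itemize}
\item The pair $(\vr, \vr Z(s))$, with $Z$ the cut-off, can be handled as the density of a barotropic fluid with two components. The error in the relative energy balance is then visibly quadratic, see \eqref{Q}. The cut-off is never removed.
\item The thermodynamic inequality that makes the relative energy non-negative holds for \emph{every} reference state, and it survives the truncation. Perturbing the reference state turns it into the required coercivity, see \eqref{coer}. No asymptotic analysis of the constitutive functions is needed.
\end{itemize}
The ingredients have a history. The variables $(\vr, \vr s)$ are used in \cite{BFH}, \cite{FLMS}, and the passage to their conjugates is in the spirit of Godunov \cite{God}. The form of the barotropic computation is that of Giesselmann, Lattanzio and Tzavaras \cite{GLT}; see \cite{HJT} for mixtures. The perturbation argument is a local form of the duality between smoothness and strong convexity, written with the three-point identity of Chen and Teboulle \cite{ChT}. Comparing relative fluxes with the relative energy near and far from the reference state is standard, cf.\ \cite{CT}, \cite{GKS}. None of these works is needed to check the proof.

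Section \ref{MV} recalls the notion of solution. Section \ref{WS} contains the proof and ends with the statement, Theorem \ref{main}. Section \ref{C} comments on the vacuum.

\section{Measure-valued solutions}
\label{MV}

\subsection{Constitutive relations and phase space}
\label{ps}

As in \cite{BF}, we assume \emph{thermodynamic stability},
\begin{equation} \label{stab}
\partial_\vr p > 0, \quad \partial_\vt e > 0 \quad \mbox{for all } \vr, \vt > 0,
\end{equation}
and the growth condition
\begin{equation} \label{growth}
|p| \leq c \, (1 + \vr + |S| + E), \quad \mbox{where } S = \vr s, \ E = \vr e.
\end{equation}
A \emph{state} is a point $[\vr, E, \vm]$ of the phase space $\mathcal{F} = [0,\infty)^2 \times \mathbb{R}^3$, with $\vm$ the momentum. It is \emph{regular} if $\vr > 0$ and $E = \vr e(\vr, \vt)$ for some $\vt > 0$. This $\vt$ is unique by \eqref{stab}, so $p$, $s$ and $S$ are functions of the regular state.

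The measures may also charge degenerate states, such as vacuum or zero temperature. For a general equation of state, \cite{BF} leaves the values of the constitutive functions there implicit. We allow any Borel \emph{extension by limits}. This means that the measures are carried by states equipped with values $p \in \mathbb{R}$ and $S \in [-\infty, \infty]$ such that $(\vr, E, S, p)$ is the limit of the same quantities along some sequence of regular states, with
\begin{equation} \label{vac}
s = S/\vr \ \mbox{ if } \vr > 0, \qquad S \geq 0 \ \mbox{ if } \vr = 0.
\end{equation}
In particular, \eqref{growth} persists. The sign condition in \eqref{vac} is tacitly used in \cite[Section 3.2.1]{BF}, where the cut-off is removed. It is no restriction if the pressure is non-negative, and the theorem is false without it; see Section \ref{C}.

As usual, $|\vm|^2/\vr = \infty$ if $\vr = 0$ and $\vm \neq 0$, so finite energy excludes these states. We may therefore write $\vm = \vr \vu$. In the vacuum, all expressions below that contain a factor $\vr$ are zero.

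\subsection{Dissipative measure-valued solutions}

We recall the definition from \cite[Section 2.2]{BF}. The symbol $\av{F}$ stands for the integral $\av{Y_{t,x}; F}$ of $F$ over $\mathcal{F}$.

\begin{Definition} \label{DMV}
A \emph{dissipative measure-valued solution} with initial data $Y_{0,x}$ consists of a weakly-$(*)$ measurable family $\{ Y_{t,x} \}_{(t,x) \in (0,T) \times \Omega}$ of probability measures on $\mathcal{F}$ and a function $\mathcal{D} \in L^\infty(0,T)$ with the following property. There is a measure $\mu_{\mathcal{R}} \in \mathcal{M}([0,T] \times \Omega; \mathbb{R}^{3 \times 3})$ such that, for a.a.\ $\tau \in (0,T)$,
\begin{align}
\label{M1}
\left[ \intO{ \av{\vr} \varphi } \right]_{t=0}^{t=\tau} &= \int_0^\tau \intO{ \av{ \vr \, (\partial_t + \vu \cdot \Grad) \varphi } } \dt, \\
\label{M2}
\left[ \intO{ \av{\vm} \cdot \vphi } \right]_{t=0}^{t=\tau} &= \int_0^\tau \intO{ \av{ \vr \vu \cdot (\partial_t + \vu \cdot \Grad) \vphi + p \, \Div \vphi } } \dt + \int_{[0,\tau) \times \Omega} \Grad \vphi : \dd \mu_{\mathcal{R}}, \\
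\label{M3}
\left[ \intO{ \av{\vr Z(s)} \psi } \right]_{t=0}^{t=\tau} &\geq \int_0^\tau \intO{ \av{ \vr Z(s) \, (\partial_t + \vu \cdot \Grad) \psi } } \dt
\end{align}
for all $\varphi$, $\vphi$ and $\psi \geq 0$ of class $C^1([0,T] \times \Omega)$ and all bounded, continuous, non-decreasing $Z$, and
\begin{gather}
\label{M4}
\left[ \intO{ \av{ \frac12 \frac{|\vm|^2}{\vr} + E } } \right]_{t=0}^{t=\tau} + \mathcal{D}(\tau) = 0, \\
\label{M5}
\| \mu_{\mathcal{R}} \|_{\mathcal{M}([0,\tau) \times \Omega)} \leq c \int_0^\tau \mathcal{D}(t) \dt \quad \mbox{with a constant } c > 0.
\end{gather}
\end{Definition}

\section{Weak--strong uniqueness}
\label{WS}

Let $[r, \Theta, \vU] \in C^1([0,T] \times \Omega)$, with $r, \Theta > 0$, solve (\ref{i1}--\ref{i3}). Let $[Y_{t,x}, \mathcal{D}]$ be a dissipative measure-valued solution with the same initial data. We write $A \lesssim B$ if $A \leq CB$, where $C$ depends neither on $(t,x)$ nor on the state.

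\subsection{Conjugate variables}

Let $g = e - \vt s + p/\vr$ be the chemical potential, and put
\[
\vw = (\vr, S), \qquad \vz = (g, \vt).
\]
The definition of $g$ and Gibbs' equation \eqref{gibbs} give
\begin{equation} \label{dual}
E + p = \vz \cdot \vw, \qquad \dd E = \vz \cdot \dd \vw, \qquad \dd p = \vw \cdot \dd \vz.
\end{equation}
By \eqref{stab}, we have $\partial_\vt S = \vr \, \partial_\vt e / \vt > 0$ and $\partial_\vr g = \partial_\vr p / \vr > 0$. Hence both $(\vr, \vt) \mapsto \vw$ and $(\vr, \vt) \mapsto \vz$ are $C^2$ diffeomorphisms onto open sets. Let $W$ be the range of $\vw$. There are $\Phi, \Pi \in C^2(W)$ such that
\begin{equation} \label{PhiPi}
E = \Phi(\vw), \quad p = \Pi(\vw) \quad \mbox{whenever } \vw \in W.
\end{equation}
By continuity, this is true also for the extension by limits. Relations \eqref{dual} say that $\vz = \nabla \Phi(\vw)$ and $\nabla \Pi(\vw) = \nabla^2 \Phi(\vw) \, \vw$.

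\begin{Lemma} \label{L}
Let $\hz$ and $\hat p$ correspond to any pair $\hat \vr, \hat \vt > 0$. Then every state satisfies
\begin{equation} \label{FY}
E \geq \hz \cdot \vw - \hat p.
\end{equation}
\end{Lemma}

\begin{proof}
It is enough to consider regular states. By \eqref{dual}, the function $F(\vr, \vt) = E - \hz \cdot \vw + \hat p$ vanishes at $(\hat \vr, \hat \vt)$, and $\dd F = (g - \hat g) \, \dd \vr + (\vt - \hat \vt) \, \dd S$. Thus $\partial_\vt F$ has the sign of $\vt - \hat \vt$. On the line $\vt = \hat \vt$, the derivative $\partial_\vr F = g - \hat g$ has the sign of $\vr - \hat \vr$. Therefore $F(\vr, \vt) \geq F(\vr, \hat \vt) \geq 0$.
\end{proof}

Denote by $\tw = (r, r \sigma)$, $\tz = (G, \Theta)$, $P$ and $\tilde E$ the values of $\vw$, $\vz$, $p$ and $E$ along the classical solution, and let $D_t = \partial_t + \vU \cdot \Grad$. Removing the kinetic energy from \eqref{i3} and using \eqref{dual}, we get
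\[
0 = D_t \tilde E + (\tilde E + P) \, \Div \vU = \tz \cdot ( D_t \tw + \tw \, \Div \vU ).
\]
The first component of the last bracket vanishes by \eqref{i1}. Since $\Theta > 0$, so does the second. Multiply the bracket by $\nabla^2 \Phi(\tw)$, and use $\dd p = \vw \cdot \dd \vz$ in \eqref{i2} and in $D_t P$. This gives
\begin{equation} \label{strong}
D_t \tz = - \nabla \Pi(\tw) \, \Div \vU, \qquad D_t \vU = - \Grad G - \sigma \Grad \Theta, \qquad D_t P = \tw \cdot D_t \tz.
\end{equation}

\subsection{Relative energy}

Fix $a < \min \sigma$ and $b > \max \sigma$. We first use the minimum entropy principle, as in \cite{BF} (see also Tadmor \cite{Tad}; the renormalization is due to Chen and Frid \cite{CF}). Take $\psi = 1$ in \eqref{M3}, with the function $Z_0(s) = \max \{ -1, \min \{ s - a, 0 \} \}$. The initial term vanishes, so $\intO{ \av{ \vr Z_0(s) } } \geq 0$ for a.a.\ $\tau$. Hence, for a.a.\ $(t,x)$, the measure $Y_{t,x}$ does not charge $\{ \vr > 0, \ s < a \}$. From now on we consider only the remaining states.

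Set
\[
Z(s) = \max \{ a, \min \{ s, b \} \}, \qquad S_Z = \vr Z(s), \qquad \vw_Z = (\vr, S_Z).
\]
By the minimum principle and \eqref{vac}, we have $S_Z \leq S$. As $\hat \vt > 0$, inequality \eqref{FY} survives the truncation:
\begin{equation} \label{FYZ}
E \geq \hz \cdot \vw_Z - \hat p \quad \mbox{for all } \hat \vr, \hat \vt > 0.
\end{equation}
With $\vv = \vu - \vU$, the \emph{relative energy} is
\[
\mathcal{E} = \frac12 \vr |\vv|^2 + \mathcal{I}, \qquad \mathcal{I} = E - \tz \cdot \vw_Z + P.
\]
It is non-negative by \eqref{FYZ}. Since $\mathcal{E} \lesssim 1 + \vr + E + |\vm|^2/\vr$, the integral $\intO{\av{\mathcal{E}}}$ belongs to $L^\infty(0,T)$ by \eqref{M1} and \eqref{M4}. It vanishes at $t = 0$.

To the energy balance \eqref{M4} add \eqref{M1} with $\varphi = \frac12 |\vU|^2 - G$. Subtract \eqref{M2} with $\vphi = \vU$ and \eqref{M3} with $\psi = \Theta$. Finally, add the time integral of $\frac{\dd}{\dd t} \intO{P} = \intO{ (D_t P + P \, \Div \vU) }$. Since $\partial_t + \vu \cdot \Grad = D_t + \vv \cdot \Grad$, the result is
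\begin{equation} \label{REI}
\intO{ \av{Y_{\tau,x}; \mathcal{E}} } + \mathcal{D}(\tau) \leq \int_0^\tau \intO{ \av{\mathcal{Q}} } \dt - \int_{[0,\tau) \times \Omega} \Grad \vU : \dd \mu_{\mathcal{R}}
\end{equation}
for a.a.\ $\tau$, where
\[
\mathcal{Q} = - \vr \vv \cdot (D_t + \vv \cdot \Grad) \vU - \vw_Z \cdot (D_t + \vv \cdot \Grad) \tz + D_t P - (p - P) \, \Div \vU.
\]
Substitute the three identities \eqref{strong}. The two terms $\pm \vr \vv \cdot \Grad G$ cancel, and we are left with
\begin{equation} \label{Q}
\begin{split}
\mathcal{Q} &= - \vr \, \vv \otimes \vv : \Grad \vU - \vr \, (Z(s) - \sigma) \, \vv \cdot \Grad \Theta - \pi \, \Div \vU, \\
\pi &= p - P - \nabla \Pi(\tw) \cdot (\vw_Z - \tw).
\end{split}
\end{equation}

\subsection{Weak--strong uniqueness for measure-valued solutions}

It remains to show that $|\mathcal{Q}| \lesssim \mathcal{E}$. Put $d = |\vw_Z - \tw|$.

\medskip
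\noindent{\bf Step 1: Coercivity.}
The correspondence between $\vz$ and $\vw$ is a diffeomorphism of open sets, and the range of $\tz$ is compact. So there are $h, L > 0$, independent of $(t,x)$, such that every $\hz = \tz + \vxi$ with $|\vxi| \leq h$ corresponds to a regular state with $|\hw - \tw| \leq L |\vxi|$. Apply \eqref{FYZ} with this reference state, and apply \eqref{FY} to this state with the classical solution as reference:
\[
E \geq \hz \cdot \vw_Z - \hat p, \qquad \hz \cdot \hw - \hat p = \hat E \geq \tz \cdot \hw - P.
\]
Adding the two inequalities, we obtain
\[
\mathcal{I} \geq \vxi \cdot (\vw_Z - \hw) \geq \vxi \cdot (\vw_Z - \tw) - L |\vxi|^2.
\]
Choose $\vxi$ in the direction of $\vw_Z - \tw$, with $|\vxi| = \min \{ h, d/(2L) \}$. Then $\mathcal{I} \geq \frac12 |\vxi| d$, and so
\begin{equation} \label{coer}
\min \{ d, d^2 \} \lesssim \mathcal{I}.
\end{equation}

\medskip
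\noindent{\bf Step 2: The error term.}
We claim that
\begin{equation} \label{err}
\vr \, |Z(s) - \sigma|^2 + |\pi| \lesssim \mathcal{I}.
\end{equation}
Fix $\ep \in (0,1)$ such that the closed $\ep$-neighborhood of the range of $\tw$ lies in the open set $W \cap \{ a \vr < S < b \vr \}$.

If $d \leq \ep$, then $\vr > 0$ and $a < Z(s) < b$. Thus the cut-off is inactive, $\vw_Z = \vw \in W$, and $p = \Pi(\vw)$. On that compact neighborhood $s = S/\vr$ is Lipschitz and $\Pi$ is $C^2$. By Taylor's formula, the left-hand side of \eqref{err} is $\lesssim d^2 \lesssim \mathcal{I}$.

If $d > \ep$, then $1 + |\vw_Z| \lesssim d \lesssim \mathcal{I}$ by \eqref{coer}. Since $Z$ is bounded, this controls everything in \eqref{err} except $|p|$. Now $E = \mathcal{I} + \tz \cdot \vw_Z - P$, and \eqref{FY} with $\hz = \tz$ says that $\Theta (S - S_Z) \leq \mathcal{I}$. Hence \eqref{growth} gives
\[
|p| \lesssim 1 + |\vw_Z| + (S - S_Z) + E \lesssim \mathcal{I}.
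\]
This proves \eqref{err}. Young's inequality in the middle term of \eqref{Q} now yields $|\mathcal{Q}| \lesssim \mathcal{E}$.

\medskip
\noindent{\bf Step 3: Gronwall's argument.}
The functions
\[
A(\tau) = \int_0^\tau \intO{ \av{\mathcal{E}} } \dt, \qquad B(\tau) = \int_0^\tau \mathcal{D}(t) \dt
\]
are Lipschitz and vanish at $\tau = 0$. Both are non-negative, the second by \eqref{M5}. By \eqref{REI}, Step 2 and \eqref{M5}, we have $(A + B)' \leq C (A + B)$ almost everywhere. Therefore $A = B = 0$.

It follows that $\mathcal{D} = 0$ and that, for a.a.\ $(t,x)$, the measure $Y_{t,x}$ is carried by states with $\mathcal{E} = 0$. For such a state $d = 0$ by \eqref{coer}. As in Step 2, this means $\vw = \tw$, so $\vr = r$ and $E = \Phi(\tw) = r e(r, \Theta)$ by \eqref{PhiPi}. Finally, $\vr |\vv|^2 = 0$ gives $\vm = r \vU$.

This completes the proof of the theorem of B\v rezina and Feireisl, which we now state.

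\Gbox{
\begin{Theorem}[Weak--strong uniqueness] \label{main}
Assume that $p$, $e$, $s$ satisfy Gibbs' equation \eqref{gibbs}, the stability condition \eqref{stab} and the growth condition \eqref{growth}. Let $[r, \Theta, \vU] \in C^1([0,T] \times \Omega)$, $r, \Theta > 0$, be a classical solution of {\rm (\ref{i1}--\ref{i3})} with initial data $[r_0, \Theta_0, \vU_0]$. Let $[Y_{t,x}, \mathcal{D}]$ be a dissipative measure-valued solution in the sense of Section \ref{MV} with
\[
Y_{0,x} = \delta_{[r_0, \, r_0 e(r_0, \Theta_0), \, r_0 \vU_0](x)} \quad \mbox{for a.a. } x \in \Omega.
\]
Then $\mathcal{D} = 0$ a.e.\ in $(0,T)$, and
\[
Y_{t,x} = \delta_{[r, \, r e(r, \Theta), \, r \vU](t,x)} \quad \mbox{for a.a. } (t,x) \in (0,T) \times \Omega.
\]
\end{Theorem}
}

If the classical solution is given only on $[0,T)$, one applies the theorem on shorter intervals.

\section{Conclusion}
\label{C}

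The proof uses the equation of state only through the local relations \eqref{dual}, \eqref{PhiPi} and the two global inequalities \eqref{growth}, \eqref{FY}. States with $\vr > 0$ and $s = -\infty$, which are allowed in \cite{BF2}, may be added to Section \ref{ps} without any condition, since the minimum principle discards them. We close by justifying the two comments on the vacuum made after \eqref{vac}. They are not needed for the proof.

\medskip
\noindent\emph{For $p \geq 0$, the sign condition is no restriction.}
Consider regular states with $\vr_n \to 0$ and $\vr_n e_n \to E > 0$, so that $e_n \to \infty$. Lemma \ref{L}, applied to the state $\vr = \vt = 1$ with reference $(\vr_n, \vt_n)$, gives
\[
\vt_n \big( s_n - s(1,1) \big) \geq e_n - e(1,1) + p_n (1/\vr_n - 1) \geq 0 \quad \mbox{for large } n.
\]
Hence $S = \lim \vr_n s_n \geq 0$. At the remaining vacuum state $\vr = E = 0$ we may simply put $S = 0$, a value that does not enter Definition \ref{DMV}. There \eqref{FY} reduces to $\hat p \geq 0$, and \eqref{growth} holds after enlarging $c$, so the proof applies unchanged.

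\medskip
\noindent\emph{In general, the sign condition cannot be omitted.}
The functions
\[
p = \vr \vt + \vt^2 - \vt, \qquad E = \vr \vt + \vt^2, \qquad S = \vr \log (\vt / \vr) + 2 \vt - 1
\]
satisfy \eqref{gibbs}, \eqref{stab} and \eqref{growth}, but $S \to -1$ as $\vr = \vt \to 0$. The constant solution $r = \Theta = 1/4$, $\vU = 0$ has $P = -1/8$. For small $\lambda > 0$, let $e_\lambda$ be the specific internal energy at density $r_\lambda = r/(1 - \lambda)$ and specific entropy $\sigma$. Along this isentrope $\dd e = p \, \dd \vr / \vr^2$, so $e_\lambda < e(r, \Theta)$. For $t > 0$ set
\[
Y_{t,x} = (1 - \lambda) \, \delta_{[r_\lambda, \, r_\lambda e_\lambda, \, 0]} + \lambda \, \delta_{[0,0,0]}, \qquad \mathcal{D} = |\Omega| \, r \big( e(r, \Theta) - e_\lambda \big) > 0, \qquad \mu_{\mathcal{R}} = 0.
\]
Then $\av{\vr} = r$, $\av{\vr Z(s)} = r Z(\sigma)$, $\vm = 0$, and $\av{p}$ is constant. Thus (\ref{M1}--\ref{M5}) hold with the initial data of the constant solution, although $Y_{t,x}$ is not a Dirac mass. Any formulation of the theorem must therefore exclude such vacuum states.

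\end{document}
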